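\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\begin{document}

\begin{center}
{\LARGE\bf Shaping a quantum soliton: adiabatic following for any number of atoms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A bright soliton of bosonic atoms is reshaped when gravity or a laser chirp makes its nonlinearity time dependent. We prove that it follows adiabatically in the full $N$-atom Schr\"odinger equation, for any finite change of width, with explicit error bounds that do not depend on $N$. If $\epsilon$ is the ratio of the dispersion time to the ramp time, the shape is correct to order $\epsilon$ and the fraction of atoms lost is at most of order $\epsilon^2$. For a ramp that starts and ends with zero slope, the final errors improve to $\epsilon^2$ and $\epsilon^4$. For the ramp caused by gravity we obtain bounds at all times. They determine the lifetime of the soliton, which exceeds the ramp time by a factor of order $\epsilon^{-1/3}$. Numbers are given for sodium.
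\end{abstract}

Bright matter-wave solitons are produced in the laboratory \cite{Khay,Strecker}, and changing their width without destroying them is a basic operation of nonlinear atom optics. An early study is due to Holzmann and Audretsch \cite{HA}, who considered atoms attracting each other through the light of a travelling laser wave. They showed that gravity, or equivalently a chirp of the laser, makes the nonlinearity coefficient $\kappa$ vary on a time scale $T$. In the Hartree approximation, and by perturbation theory for $t\ll T$, they found a sech profile whose width follows $1/\kappa(t)$. Later work has treated slow compression \cite{AS} and faster ramps designed by variational methods \cite{Li,Huang}. Rigorous nonlinear adiabatic theorems exist for solitons in slowly varying potentials \cite{Salem}, for weak nonlinearities or small condensates \cite{Sparber,GG} and, most recently, for a trapped repulsive gas \cite{BS}.

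All these results start from a mean-field equation. For the $N$-body equation, the general adiabatic estimates \cite{JRS,Cun} control the overlap with the ground state and deteriorate as $N$ grows. Estimates independent of the system size are known for spins and fermions on a lattice \cite{BDF,MT}, but they rest on Lieb--Robinson bounds and have no general counterpart in the continuum \cite{BS}. Does the true $N$-atom soliton follow a ramp at a speed that is independent of $N$? How many atoms does it lose? And how long does it survive if gravity acts far beyond $t\sim T$?

We answer these questions by rigorous inequalities, without the Hartree approximation and without the restriction $t\ll T$. The results are (\ref{R1}) for a general ramp, (\ref{R2}) and (\ref{late}) for gravity, and (\ref{R3}) for a smooth start. To our knowledge they are the first adiabatic estimates for a quantum soliton that are uniform in the atom number. The known tools on which they build are credited where they enter.

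We keep the physical model of \cite{HA}: the excited atomic state is eliminated, the interaction is a contact potential, one transverse mode is occupied and dissipation is neglected. The Hamiltonian of $N\ge2$ bosons is then
\begin{equation}
H(t)=-\frac{\hbar^2}{2m}\sum_j\frac{\partial^2}{\partial z_j^2}
-\hbar\kappa(t)\sum_{i<j}\delta(z_i-z_j)-ma\sum_jz_j .
\label{H}
\end{equation}
The Hartree soliton of \cite{HA} has the density $(2b)^{-1}{\rm sech}^2(z/b)$ with $b=2\hbar/(mN\kappa)$. We describe the ramp by this width, writing $b(t)=b_0B(s)$ with $s=t/T$, where $B$ is positive, twice continuously differentiable and $B(0)=1$. The relevant dimensionless quantities are
\begin{equation}
\epsilon=\frac{mb_0^2}{\hbar T},\qquad
\eta=\frac{mb\dot b}{\hbar}=\epsilon BB',\qquad
w=\frac{m^2b^3\ddot b}{\hbar^2}=\epsilon^2B^3B''.
\end{equation}
Under gravity or a linear chirp the detuning is $\Delta_0(1\pm t/T)$, where $T=|\Delta_0/k_la|$ and $k_l$ is the laser wave number. Then $B=(1\pm s)^p$. The width law of \cite{HA} corresponds to $p=2$, and one finds $p=5/2$ if a harmonic transverse mode adjusts to the light shift.

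The last term of (\ref{H}) acts only on the centre of mass, which separates exactly. We use relative coordinates $y$ with $\sum_jy_j=0$ and units $\hbar=2m=1$. The internal Hamiltonian, its normalized ground state and its ground-state energy are \cite{McGuire}
\begin{equation}
H_b=-\nabla^2-\frac{4}{Nb}\sum_{i<j}\delta(y_i-y_j),\qquad
\Psi_b\propto e^{-\sum_{i<j}|y_i-y_j|/Nb},\qquad
E_0=-\frac{N^2-1}{3Nb^2}.
\end{equation}
The internal state $\psi(t)$ starts as $\Psi_{b_0}$. We denote its kinetic and interaction energies by $K$ and $V$, and its excess energy by $e=K+V-E_0$. Our first measure of error is $Q=b\sqrt{e/N}$.

The second is the loss of atoms. The Bethe states on the line are complete \cite{HO,PS}. This means that the Hilbert space is an orthogonal sum of invariant sectors, labelled by cluster sizes $n_1\ge n_2\ge\dots$ with sum $N$. In each sector $H_b$ equals the nonnegative kinetic energy of the clusters minus $\sum_\alpha(n_\alpha^3-n_\alpha)/(3N^2b^2)$. The sector $n_1=N$ is spanned by $\Psi_b$, and the gap above it is $(N-1)/Nb^2\ge1/2b^2$. Since $\sum n_\alpha^3\le N^2n_1$, we have $H_b-E_0\ge(N-n_1)/3b^2$. If the ramp is stopped at time $t$, the mean fraction of atoms outside the largest cluster therefore obeys
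\begin{equation}
\cL=1-\langle n_1\rangle/N\le3Q^2 .
\label{loss}
\end{equation}

The third measure concerns the shape. Put $x=y/b$ and number the atoms from left to right. Let $\nu$ and $\mu$ be the distributions of $x$ in $\psi(t)$ and in $\Psi_b$. We define $\cS$ as the least value of $N^{-1}\sum_j\mathbb E|x_j-x_j'|$ over all joint distributions with $x\sim\nu$ and $x'\sim\mu$. Thus an image of the cloud can be turned into an image of the exact soliton by moving the atoms a mean distance $\cS b$.

The distribution $\mu$ has a product structure, familiar from the quantum soliton \cite{Castin} and from diffusions with rank-dependent drift \cite{PP,JM}. Because $\sum_{i<j}|x_i-x_j|=\sum_kk(N-k)(x_{k+1}-x_k)$, the spacings
\begin{equation}
\zeta_k=\frac{x_{k+1}-x_k}{\lambda_k},\qquad \lambda_k=\frac{N}{2k(N-k)},\qquad k=1,\dots,N-1,
\end{equation}
are independent under $\mu$, each with density $e^{-\zeta}$. Conversely $x=\sum_k\zeta_kr_k$, where the vector $r_k$ has $k$ entries $-1/2k$ followed by $N-k$ entries $1/2(N-k)$. The mean positions are $\bar x_j=(h_{j-1}-h_{N-j})/2$, with $h_n$ the harmonic numbers. These are exactly the means of $N$ ordered independent samples from $\frac12{\rm sech}^2x$, so $\cS$ also bounds the deviation of the mean positions from the Hartree prediction. From $r_k\cdot r_l=N/[4l(N-k)]$ for $k\le l$ we get the mean square size (cf. \cite{Holdaway})
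\begin{equation}
\sigma^2=\frac1N\int|x|^2d\mu=\frac12\sum_{k\le l}\frac1{l(N-k)}
=\frac12\sum_{n=1}^{N-1}\frac1{n^2}<\frac{\pi^2}{12}.
\end{equation}
The two sums agree because both grow by $N^{-2}$ when $N$ increases by one.

Now consider the dynamics. With $I=\int|y|^2|\psi|^2$ and $D={\rm Im}\int\bar\psi\,y\cdot\nabla\psi$, the virial and energy identities read
\begin{equation}
\dot I=4D,\qquad \dot D=2K+V,\qquad \frac{d}{dt}(K+V)=-\frac{\dot b}{b}V .
\label{virial}
\end{equation}
The contact potential causes no difficulty. All $H_b$ have the form domain $H^1$, so the evolution is well defined \cite{Kis}. The identities are elementary for a smoothed delta function $\delta_n$, with $-y\delta_n'(y)$ appearing in the virial term. They pass to the limit in integrated form, since $\delta_n$ and $-y\delta_n'$ both tend to $\delta$ in norm as quadratic forms on $H^1$.

A soliton whose width changes carries a velocity field proportional to $y$. We remove it by the usual scaling transformation \cite{Gritsev,delCampo} and divide by the ground state:
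\begin{equation}
\psi(y,t)=b^{-(N-1)/2}\,e^{i\eta|x|^2/2}\,\Psi_1(x)f(x,t),\qquad d\tau=dt/b^2 .
\end{equation}
Then $d\nu=|f|^2d\mu$. We introduce the size $\rho$ and the excitation $q$ in the moving frame by
\begin{equation}
N\rho^2=\int|x|^2d\nu=\frac{I}{b^2},\qquad Nq^2=\int|\nabla f|^2d\mu .
\end{equation}
Initially $\rho=\sigma$ and $q=\sigma|\eta(0)|$. The ground-state representation of $H_b-E_0$ gives $NQ^2=\int|\nabla f+i\eta xf|^2d\mu$, and therefore
\begin{equation}
\bigl|Q-|\eta|\rho\bigr|\le q,\qquad Nq^2=b^2e-b\dot bD+\tfrac14\dot b^2I .
\label{Qq}
\end{equation}
As $b^2E_0$ is constant, (\ref{virial}) implies $d(b^2e)/dt=b\dot b\dot D$. Differentiating the second relation in (\ref{Qq}), we are left with $-b\ddot bD+\frac12\dot b\ddot bI$. This is the exact balance law
\begin{equation}
\frac{d q^2}{d\tau}=-w\,\frac{d\rho^2}{d\tau}.
\label{balance}
\end{equation}

Next, $\nu$ satisfies a continuity equation in $\tau$ with the current $2\Psi_1^2\,{\rm Im}(\bar f\nabla f)$. Write $\|G\|_\nu^2=\int G^2d\nu$. For any fixed function $G$ of the ordered positions with $|\nabla G|\le1$, the Cauchy--Schwarz inequality gives
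\begin{equation}
\Bigl|\frac{d}{d\tau}\int G\,d\nu\Bigr|\le2\sqrt N\,q,\qquad
\Bigl|\frac{d}{d\tau}\|G\|_\nu\Bigr|\le2\sqrt N\,q .
\label{transport}
\end{equation}
Banica used an inequality of this kind in the study of collapse \cite{Banica}. Taking $G=|x|$ and using (\ref{balance}), we arrive at a closed system from which $N$ has disappeared:
\begin{equation}
\Bigl|\frac{d\rho}{d\tau}\Bigr|\le2q,\qquad \Bigl|\frac{dq}{d\tau}\Bigr|\le2|w|\rho .
\label{system}
\end{equation}
The ramp lasts a time $\tau\sim1/\epsilon$, while $w\sim\epsilon^2$. This is just sufficient to control the whole ramp, and the spectral gap has not been used.

It remains to show that $q$ controls the shape. Put $F=|f|$, so that $\int|\nabla F|^2d\mu\le Nq^2$, and write $\partial_k=\partial/\partial\zeta_k=r_k\cdot\nabla$. We need three facts. The first is
\begin{equation}
\sum_k(\partial_kF)^2\le|\nabla F|^2 .
\label{hardy}
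\end{equation}
With $P_k=\sum_{j>k}\partial F/\partial x_j$ and $P_0=P_N=0$, this is the discrete Hardy inequality $\sum\lambda_k^2P_k^2\le\sum(P_k-P_{k-1})^2$ (compare the Poincar\'e inequality in \cite{JM}). For any sequence $\phi_k$ that vanishes at $k=0,N$ and is positive in between, the right side is at least $\sum P_k^2(2\phi_k-\phi_{k-1}-\phi_{k+1})/\phi_k$. Take $\phi(k)=\sqrt{k(N-k)}$. Since $-\phi''=N^2/4\phi^3$ is convex, $2\phi_k-\phi_{k-1}-\phi_{k+1}\ge-\phi''(k)=\lambda_k^2\phi_k$, which proves (\ref{hardy}).

Secondly, integration by parts gives $\int(\zeta_k-1)d\nu=\int\zeta_k\partial_k(F^2)d\mu$. Hence, for any numbers $g_k$,
\begin{equation}
\Bigl|\sum_kg_k\int(\zeta_k-1)\,d\nu\Bigr|\le2\sqrt N\,q\,\bigl\||v|\bigr\|_\nu,\qquad v=\sum_kg_k\zeta_kr_k .
\label{parts}
\end{equation}
For $g_k=1$ we have $v=x$, and the bound is $2N\rho q$.

Thirdly, let $\zeta\ge0$ have the density $\gamma(\zeta)^2e^{-\zeta}$, and put $J^2=\int\gamma'^2e^{-\zeta}d\zeta$. Its tail probability is $R(\zeta)^2e^{-\zeta}$, with $R(\zeta)^2=\int_0^\infty\gamma(\zeta+\xi)^2e^{-\xi}d\xi$. Here $R(0)=1$ and $|R'|\le Je^{\zeta/2}$, so that $1-R^2\le4J(e^{\zeta/2}-1)$. Map $\zeta$ monotonically to a variable $\zeta'$ with density $e^{-\zeta'}$. Then
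\begin{equation}
\mathbb E|\zeta-\zeta'|=\int|R^2-1|e^{-\zeta}d\zeta
=\mathbb E\zeta-1+2\int(1-R^2)_+e^{-\zeta}d\zeta\le\mathbb E\zeta-1+8J .
\label{oned}
\end{equation}

We apply this map to one spacing after the other, a standard device in transport inequalities \cite{Tal}. Let $F_k^2$ be the $\mu$-average of $F^2$ over $\zeta_{k+1},\dots,\zeta_{N-1}$. Given the preceding spacings, $\zeta_k$ has a density of the above form with $\gamma=F_k/F_{k-1}$. Its image $\zeta_k'$ is independent of those spacings, so $x'=\sum\zeta_k'r_k$ has the distribution $\mu$. Moreover
\[
\mathbb EJ_k^2=\int(\partial_kF_k)^2d\mu\le\int(\partial_kF)^2d\mu ,
\]
and (\ref{hardy}) gives $\sum_k\mathbb EJ_k\le Nq$. The absolute values of the entries of $r_k$ add up to one, so $\sum_j|x_j-x_j'|\le\sum_k|\zeta_k-\zeta_k'|$. Summing (\ref{oned}) and using (\ref{parts}) yields
\begin{equation}
\cS\le(8+2\rho)\,q .
\label{shape}
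\end{equation}

We can now integrate. In the variable $s$, the system (\ref{system}) reads $|\rho'|\le q/\epsilon B^2$ and $|q'|\le\epsilon B|B''|\rho$. The coefficients are nonnegative, so $\rho$ and $q$ are dominated by the solution of the corresponding equations. That solution is $\rho=\sigma u/B$, $q=\epsilon\sigma(Bu'-B'u)$, where
\begin{equation}
u''=\frac{B''+|B''|}{B}\,u,\qquad u(0)=1,\qquad u'(0)=B'(0)+|B'(0)| .
\label{ode}
\end{equation}
Together with (\ref{loss}), (\ref{Qq}) and (\ref{shape}) this proves our main result. {\em For every $N\ge2$, every $\epsilon>0$ and at every time during the ramp,}
\begin{equation}
\begin{gathered}
Q\le\frac{\pi\epsilon}{\sqrt{12}}\,\bigl(Bu'-B'u+|B'|u\bigr),\qquad
\cL\le\frac{\pi^2\epsilon^2}{4}\,\bigl(Bu'-B'u+|B'|u\bigr)^2,\\
\cS\le\frac{\pi\epsilon}{\sqrt{12}}\Bigl(8+\frac{\pi u}{\sqrt3\,B}\Bigr)\bigl(Bu'-B'u\bigr).
\end{gathered}
\label{R1}
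\end{equation}
The function $u$ depends only on the form $B$ of the ramp. The total change of width is arbitrary. For linear $B$ the underlying bound on $q$ is an equality, since $q$ is then constant by (\ref{balance}).

Two extensions are immediate. For any other initial state, pure or mixed, only the initial values in (\ref{ode}) change. On $0\le s\le1$ we then have $Q\le C_B[Q(0)+\epsilon\rho(0)]$, where $C_B$ denotes a constant depending only on $B$. The product of $N$ sech orbitals assumed in \cite{HA} has $Q(0)^2=(N-1)/3N^2$ and $\rho(0)<1$. It therefore loses at most a fraction $C_B(\epsilon^2+1/N)$.

The Hartree equation itself also obeys (\ref{virial}). In scaled variables its excess energy per atom is $\int|\varphi'+(2U-1)\varphi|^2dx$, where $U(x)=\int_{-\infty}^x|\varphi|^2$, and this replaces the ground-state representation. So (\ref{balance}), (\ref{system}) and the bounds on $q$ and $Q$ hold with $\sigma^2=\pi^2/12$. The derivative of $|\varphi|^2-2U(1-U)$ has $L^1$ norm at most $2q$. The peak density thus follows the law $1/2b$ of \cite{HA} with a relative error of at most $2q$.

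For the ramps $B=(1\pm s)^p$ with $p>1$, which include gravity, the sign of $w$ gives bounds in closed form. Here $|\eta|=p\epsilon(1\pm s)^{2p-1}$ and $w=\theta\eta^2$ with $\theta=1-1/p$. For the upper sign $w$ increases, and (\ref{balance}) shows that $q^2/w+\rho^2$ cannot increase. For the lower sign $w$ decreases, and $q^2+w\rho^2$ cannot increase. Let $\hat\eta$ be the largest value of $|\eta|$ up to time $t$. In both cases we obtain, using (\ref{Qq}) for the second inequality,
\begin{equation}
q^2+\theta\eta^2\rho^2\le(1+\theta)\sigma^2\hat\eta^2,\qquad
Q\le\frac{1+\theta}{\sqrt\theta}\,\sigma\hat\eta .
\label{power}
\end{equation}
{\em For $p=2$ and every $N\ge2$ it follows that}
\begin{equation}
\begin{aligned}
\cL&\le\tfrac92\pi^2\epsilon^2(1+t/T)^6,\quad \cS\le25\,\epsilon\,(1+t/T)^3
&&\text{(expansion, all $t\ge0$),}\\
\cL&\le\tfrac92\pi^2\epsilon^2
&&\text{(compression, all $t<T$).}
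\end{aligned}
\label{R2}
\end{equation}
The loss under compression stays bounded however narrow the soliton becomes.

Under expansion the bounds are useful until $\eta$ reaches one. For $p\epsilon\le1$ this happens at the time $t_*$ given by
\begin{equation}
T+t_*=T\,(p\epsilon)^{-1/(2p-1)} .
\label{life}
\end{equation}
We show that the soliton really is lost afterwards. Comparison with the ground state of $H_{b/\lambda}$ gives $K+\lambda V\ge\lambda^2E_0$ for all $\lambda>0$. Hence $V^2\le4|E_0|K$, which is equivalent to $(V-2E_0)^2\le4|E_0|e$. By (\ref{virial}), $\dot e=-(\dot b/b)(V-2E_0)$, so that $d\sqrt e/dt\le\sqrt N\,\dot b/b^2$. Marking values at $t_*$ by a star, we have $\sqrt{e/N}\le(Q_*+1)/b_*$ for all $t\ge t_*$. The ground-state representation also gives $|D|\le\sqrt{Ie}$, that is $d\sqrt I/dt\le2\sqrt e$. With $\Lambda=(T+t)/(T+t_*)$ and $b_*^2=2(T+t_*)/p$, integration yields
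\[
b\rho\le b_*\bigl[\rho_*+p(\Lambda-1)(Q_*+1)\bigr].
\]
Here $b=b_*\Lambda^p$, and (\ref{power}) bounds $\rho_*$ and $Q_*$ in terms of $p$. Finally, the uncertainty relation $KI\ge(N-1)^2/4$ gives $|V|/K\le2\sqrt{|E_0|/K}\le5\rho$. {\em With a constant $C_p$ depending only on $p$, we thus have}
\begin{equation}
\rho\le C_p\Lambda^{1-p},\qquad |V|/K\le5C_p\Lambda^{1-p}\qquad(\Lambda\ge1).
\label{late}
\end{equation}
The soliton has $\rho\ge1/\sqrt2$ and $|V|/K=2$. For $\Lambda\gg1$ the cloud is therefore much narrower than the instantaneous soliton and is no longer self-bound. For $\Lambda\ll1$, on the other hand, $Q$ and $\cS$ are at most of order $\Lambda^{2p-1}$. So (\ref{life}) is the lifetime, up to factors independent of $N$ and $\epsilon$. For $p=2$ it is of order $T\epsilon^{-1/3}$.

In active shaping the ramp can be chosen, and a gentle start gains a full order in $\epsilon$. To prove this we need to know that the size deviates from $\sigma$ much less than (\ref{system}) allows. We claim that, with $C$ denoting absolute constants,
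\begin{equation}
|\rho^2-\sigma^2|\le C(q+\beta^2),\qquad \beta=2\int_0^\tau q\,d\tau' .
\label{size}
\end{equation}
Fix the time and put $\xi=x-\bar x=\sum_k(\zeta_k-1)r_k$. Then
\begin{equation}
N(\rho^2-\sigma^2)=\int|\xi|^2(F^2-1)\,d\mu+2\bar x\cdot\int\xi\,d\nu .
\label{split}
\end{equation}
Since $\nu=\mu$ initially, (\ref{transport}) gives $|\int\xi\,d\nu|\le\sqrt N\beta$, and $\|G\|_\nu\le\|G\|_\mu+\sqrt N\beta$ whenever $|\nabla G|\le1$. We may assume $\nu\ne\mu$, so that $\beta>0$.

For the first term of (\ref{split}), let $\chi=\|F-1\|_\mu$ and $A=\||\xi|^2\|_\mu$. The spectral gap gives $\chi^2\le2[1-(\int Fd\mu)^2]\le4Nq^2$. The spacings are independent with fourth central moment $9$, so $A\le3\sum|r_k|^2=\frac32h_{N-1}\le3\sqrt N$. For $\ell>0$ the function $G=(|\xi|-\ell)_+$ satisfies $G\le|\xi|^2/4\ell$, and therefore
\[
\bigl\||\xi|(F-1)\bigr\|_\mu\le\ell\chi+\|G\|_\nu+\|G\|_\mu\le\ell\chi+\frac{A}{2\ell}+\sqrt N\beta .
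\]
Choose $\ell^2=A/2\chi$ and write $F^2-1=2(F-1)+(F-1)^2$. The first term is then bounded in modulus by $6A\chi+2N\beta^2\le CN(q+\beta^2)$.

For the second term, let $M_j=1+\ln[N^2/j(N+1-j)]$, so that $|\bar x_j|\le M_j$ and $\sum M_j^4\le CN$. Let $c_j$ be $\bar x_j$ truncated to the interval $[-1/\beta,1/\beta]$. As $|\bar x_j-c_j|\le\beta\bar x_j^2/4$, replacing $\bar x$ by $c$ costs at most $CN\beta^2$. Now $c\cdot\xi=\sum g_k(\zeta_k-1)$, where $g_k=c\cdot r_k$ is half the difference between the averages of $c_j$ over $j>k$ and over $j\le k$. We have $-c_j\le\frac12[1+\ln(N/j)]$ and $k^{-1}\sum_{j\le k}\ln(N/j)\le1+\ln(N/k)$. These inequalities and their mirror images show that
\[
0\le g_k\le\min(1/\beta,\,M_i+M_j)\qquad\text{for }i\le k<j .
\]
The vector $v$ in (\ref{parts}) has zero sum and $v_{k+1}-v_k=g_k(x_{k+1}-x_k)$. Consequently
\[
|v|^2=\frac1N\sum_{i<j}(v_j-v_i)^2\le\Gamma(x)^2:=\frac1N\sum_{i<j}\min(1/\beta,M_i+M_j)^2(x_j-x_i)^2 .
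\]
Under $\mu$, the difference $x_j-x_i$ is a sum of independent exponential variables, so its mean square is at most $2(\bar x_j-\bar x_i)^2$. This gives $\|\Gamma\|_\mu\le C\sqrt N$. Since $\Gamma$ is a seminorm bounded by $|x|/\beta$, we have $|\nabla(\beta\Gamma)|\le1$ and hence $\|\Gamma\|_\nu\le\|\Gamma\|_\mu+\sqrt N$. By (\ref{parts}), $|c\cdot\int\xi\,d\nu|\le CNq$. This completes the proof of (\ref{size}).

Suppose now that $B$ is three times continuously differentiable on $[0,1]$ and $B'(0)=0$. Then $q(0)=0$, and integrating (\ref{balance}) by parts gives
\[
q^2=-w\,(\rho^2-\sigma^2)+\int_0^sw'\,(\rho^2-\sigma^2)\,ds' .
\]
Here $|w|,|w'|\le C_B\epsilon^2$ and $\epsilon\beta=\int_0^sqB^{-2}ds'$. Let $\hat q(s)$ be the maximum of $q$ on $[0,s]$. From (\ref{size}) we get $\hat q^2\le C_B[\epsilon^2\hat q+(\int_0^s\hat q)^2]$, and therefore $\hat q\le C_B[\epsilon^2+\int_0^s\hat q]$. Gronwall's inequality yields $q\le C_B\epsilon^2$, so that $|\rho-\sigma|\le\beta\le C_B\epsilon$. We insert this in (\ref{loss}), (\ref{Qq}) and (\ref{shape}). {\em For such a ramp and every $N\ge2$,}
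\begin{equation}
\cS\le C_B\epsilon^2,\qquad \bigl|Q-\sigma|\eta|\bigr|\le C_B\epsilon^2,\qquad
\cL(T)\le C_B\epsilon^4\ \ \text{if also }B'(1)=0 .
\label{R3}
\end{equation}
In physical units the excess energy during the ramp is thus $\frac12Nm\sigma^2\dot b^2$ to leading order, the kinetic energy of a uniform dilation. In particular the order $\epsilon$ of the bound on $Q$ in (\ref{R1}) cannot be improved. We do not claim that the last bound in (\ref{R3}) is optimal. Whether smoother ramps suppress the loss to every order, uniformly in $N$, remains open.

To see what this means in an experiment, take the sodium example of \cite{HA}, with $N=10^5$, $b_0=10\,\mu$m and $T=10^3$\,s under gravity. With $\hbar/m=2.76\times10^{-9}\,$m$^2$/s we have $\epsilon=3.6\times10^{-5}$. After $100$\,s the width has grown by $21\%$, and (\ref{R2}) guarantees $\cL<1.1\times10^{-7}$, about a hundredth of an atom. At $t=T$, outside the perturbative regime, the width has quadrupled and still $\cL<4\times10^{-6}$. The lifetime (\ref{life}) is $t_*\approx23\,T$. These numbers refer to the model (\ref{H}). Photon scattering and molecular resonances are not part of it, and the latter were estimated in \cite{HA} to set in after about $100$\,s. On that estimate it is they, and not a failure of adiabaticity, that limit the falling soliton.

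A chirp towards resonance with an effective acceleration of $100\,g$ has $T=10$\,s and $\epsilon=3.6\times10^{-3}$. It narrows the soliton by $19\%$ in one second. The fraction of atoms shaken off is below $6\times10^{-4}$, for any number of atoms, and this bound persists under further compression for as long as the model applies.

\end{document}
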